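\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,eucal}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ocn}{\odot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ctrtor}{Ctrtor}
\DeclareMathOperator{\id}{id}

\newcommand{\R}{\mathfrak R}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathfrak F}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\I}{\mathfrak I}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Flat contramodules with projective covers]
{A short proof that flat contramodules \\
with projective covers are projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

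\begin{abstract}
 Bazzoni, Positselski, and \v S\v tov\'\i\v cek proved that, over
a right linear topological ring, a nonprojective direct limit of
projective contramodules never has a projective cover.
 We give a short elementary proof, which adapts Villamayor's argument
for flat modules and uses nothing about the direct limit except its
flatness.
 So the theorem holds for all flat contramodules.
 This also includes the same authors' theorem on $\infty$-strictly flat
contramodules of projective dimension at most~$1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

 Flatness and projective covers have been linked since Bass'
characterization of perfect rings~\cite{Bas}.
 For a single module the link takes the following form: over any ring,
the only flat modules admitting projective covers are the projective
ones \cite[Section~36.3]{Wis}.

 One can ask the same question about contramodules over a complete,
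separated topological ring~$\R$.
 If the open two-sided ideals form a base of neighborhoods of zero, one
can reduce a cover modulo these ideals and use the result for modules
(see~\cite{Pproperf}).
 A topology that is only right linear need not provide enough discrete
quotient rings for this.

 In the right linear case, Bazzoni, Positselski, and
\v S\v tov\'\i\v cek obtained two results.
 The main one, \cite[Corollary~7.5]{BPS}, says that a direct limit of
projective contramodules which has a projective cover is projective.%
\footnote{We follow the numbering of the version of~\cite{BPS} in which
the introduction is Section~1.}
 Its proof introduces quasi-split sequences and locally split morphisms
in cocomplete abelian categories, studies them in categories with exact
direct limits, and then transfers the conclusions to contramodules by
means of colimit-preserving functors \cite[Sections~4--7]{BPS}.
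 The other result, \cite[Theorem~3.1]{BPS}, reaches the same conclusion
for $\infty$-strictly flat contramodules of projective dimension at
most~$1$.
 It has a separate proof, using the topological Jacobson radical, rings
of infinite matrices, and a Nakayama lemma for projective contramodules.

 In this paper we replace both proofs by one computation with elements.
 It shows that \emph{every flat contramodule with a projective cover is
projective} (Theorem~\ref{flat-thm}), and the two results above follow
as Corollaries~\ref{limit-cor} and~\ref{strict-cor}.
 We are not aware of an earlier proof for arbitrary flat contramodules
over right linear rings.
 The extra generality is real, since a flat contramodule need not be
a direct limit of projective ones, by an example of Positselski,
P\v r\'\i hoda, and Trlifaj~\cite{PPT}.

 The idea comes from a criterion of Villamayor, recorded by Chase
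\cite[Proposition~2.2]{Ch}.
 If $L$ is a submodule of a free left module $G$ and $G/L$ is flat, then
every element $l\in L$ is fixed by some homomorphism $h\colon G\rarrow L$.
 The classical proof applies flatness to the right ideal generated by
the coordinates of~$l$.
 An element of a free contramodule may have infinitely many nonzero
coordinates, and right ideals of $\R$ are usually not discrete modules,
so flatness does not apply to them.
 Our observation is that both obstacles disappear modulo an open right
ideal~$\I$: only finitely many coordinates survive, and they generate
a discrete submodule of~$\R/\I$.
 One obtains a morphism $h$ that fixes $l$ only modulo~$\I$, and this
turns out to be enough.

 The two closing steps, inverting $\id-h$ by the cover property and then
letting $\I$ shrink, are the same as in \cite[Lemma~4.6 and
Corollary~7.4]{BPS}.
 For modules, the conflict between covers and locally split kernels is
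also used in \cite[Proposition~2.1]{Sar} and \cite[Proposition~2.1]{BS}.
 None of these results is assumed below.

 The method of~\cite{BPS} also yields a theorem on covers of direct
limits in arbitrary cocomplete abelian categories.
 To show that nothing is lost by dropping the machinery, we reprove that
theorem directly in Section~\ref{categorical-secn}.
 The proof of the main theorem does not depend on that section.

\section{Preliminaries}

 This section recalls the definitions and their standard formal
consequences; see \cite[Section~5]{PR} or
\cite[Sections~2.5--2.8]{Pproperf}.
 Direct limits are colimits over directed posets.

 Let $\R$ be a complete, separated topological ring whose topology is
\emph{right linear}, meaning that every neighborhood of zero contains
an open right ideal.
 By separatedness, the open right ideals have zero intersection.
 A family $(r_x)_{x\in X}$ in $\R$ \emph{converges to zero} if each open
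right ideal contains all but finitely many of its members.
 The formal sums $\sum_{x\in X}r_xx$ with such coefficients form
a set $\R[[X]]$, and $X\longmapsto\R[[X]]$ is a monad on the category
of sets.

 \emph{Left $\R$-contramodules} are the algebras over this monad.
 Thus a contramodule $\C$ is a left $\R$-module equipped with sums
$\sum_xr_xc_x$, defined for all families $c_x\in\C$ and all
zero-convergent families $r_x\in\R$; morphisms preserve these sums.
 Contramodules form a cocomplete abelian category, in which kernels and
cokernels are those of the underlying modules.
 The contramodule $\R[[X]]$ is \emph{free}: a morphism out of it is
specified by arbitrary values on~$X$.
 A contramodule is projective if and only if it is a direct summand of
a free one.

 A right $\R$-module $\N$ is \emph{discrete} if each of its elements has
an open annihilator.
 For an open right ideal $\I$, the module $\R/\I$ and all its submodules
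are discrete.
 The \emph{contratensor product} $\N\ocn_\R\C$ is the quotient of
the abelian group $\N\otimes_\R\C$ by the relations
\begin{equation} \label{relation}
 b\ocn\sum\nolimits_xr_xc_x=\sum\nolimits_xbr_x\ocn c_x,
\end{equation}
where $b\ocn c$ denotes the class of $b\otimes c$.
 Only finitely many of the elements $br_x$ are nonzero, as $\N$ is
discrete.
 The functor $\N\ocn_\R{-}$ is left adjoint to the functor
$\Hom_\Z(\N,{-})$ from abelian groups to contramodules.
 Hence it is right exact and preserves direct limits, and there is
a natural isomorphism
\begin{equation} \label{free}
 \N\ocn_\R\R[[X]]\simeq\N^{(X)}, \qquad
 b\ocn\sum\nolimits_xr_xx\longmapsto(br_x)_{x\in X}.
\end{equation}

 A contramodule $\F$ is \emph{flat} if the map
$\M\ocn_\R\F\rarrow\N\ocn_\R\F$ is injective for every inclusion
$\M\subset\N$ of discrete right $\R$-modules.
 Equivalently, the right exact functor ${-}\ocn_\R\F$ is exact.

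 A \emph{projective cover} of $\F$ is an epimorphism
$q\colon\Q\rarrow\F$, with $\Q$ projective, such that every endomorphism
$u$ of $\Q$ satisfying $qu=q$ is invertible.
 This is the definition used in~\cite{BPS}; it is equivalent to
the one requiring $\ker q$ to be superfluous in~$\Q$.

\section{Projective Covers of Flat Contramodules}

\begin{thm} \label{flat-thm}
 Let\/ $\R$ be a complete, separated right linear topological ring.
 If a flat left\/ $\R$-contramodule\/ $\F$ has a projective cover,
then\/ $\F$ is projective.
\end{thm}

\begin{proof}
 Let $q\colon\Q\rarrow\F$ be a projective cover, with kernel~$\fL$.
 Regard $\Q$ as a direct summand of a free contramodule $\R[[X]]$, with
projection $e\colon\R[[X]]\rarrow\Q$.
 Take an element $l=\sum_xr_xx\in\fL$ and an open right ideal
$\I\subset\R$.
 We will show that all the $r_x$ belong to~$\I$.
 As $\I$ is arbitrary, this gives $l=0$, so $q$ is an isomorphism.

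 Put $\N=\R/\I$, and write $\bar r\in\N$ for the class of $r\in\R$.
 Let $Y\subset X$ be the finite set of all $x$ with $\bar r_x\ne0$, and
let $\M\subset\N$ be the submodule generated by these~$\bar r_x$.
 In the commutative diagram
$$
\begin{CD}
 \M\ocn_\R\fL @>>> \M\ocn_\R\Q @>>> \M\ocn_\R\F \\
 @. @VVV @VVV \\
 {} @. \N\ocn_\R\Q @>>> \N\ocn_\R\F
\end{CD}
$$
the upper row is exact, and the right vertical map is injective because
$\F$ is flat.
 Consider the element
$$
 t=\sum\nolimits_{x\in Y}\bar r_x\ocn e(x)\in\M\ocn_\R\Q.
$$
 Since $l=e(l)=\sum_{x\in X}r_xe(x)$, the image of $t$ in $\N\ocn_\R\Q$
is $\bar1\ocn l$, by~\eqref{relation}.
 As $q(l)=0$, the element $t$ goes to zero in $\N\ocn_\R\F$, hence
already in $\M\ocn_\R\F$.
 So $t$ comes from $\M\ocn_\R\fL$.
 Since the $\bar r_x$ generate $\M$, this means that
$$
 t=\sum\nolimits_{x\in Y}\bar r_x\ocn l_x
 \qquad\text{for some $l_x\in\fL$}.
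$$

 Define a morphism $h\colon\R[[X]]\rarrow\fL$ by $h(x)=l_x$ for $x\in Y$
and $h(x)=0$ for $x\notin Y$.
 Then $h(l)=\sum_{x\in Y}r_xl_x$.
 Mapping the two expressions for $t$ to $\N\ocn_\R\Q$, we get
\begin{equation} \label{fixed}
 \bar1\ocn l=\bar1\ocn h(l) \qquad\text{in $\N\ocn_\R\Q$}.
\end{equation}

 The endomorphism $u=\id_\Q-h|_\Q$ of $\Q$ satisfies $qu=q$, so it is
invertible.
 By~\eqref{fixed}, the induced automorphism of $\N\ocn_\R\Q$ annihilates
$\bar1\ocn l$.
 Thus $\bar1\ocn l=0$.
 The image of this element in $\N\ocn_\R\R[[X]]\simeq\N^{(X)}$ is
$(\bar r_x)_{x\in X}$, by~\eqref{free}.
 Hence $r_x\in\I$ for all $x\in X$.
\end{proof}

 The main theorem of~\cite{BPS} is a special case.

\begin{cor}[{\cite[Corollary~7.5]{BPS}}] \label{limit-cor}
 Let\/ $\F=\varinjlim_i\fP_i$ be the direct limit, in the category of
left\/ $\R$-contramodules, of an arbitrary direct system of projective
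contramodules.
 If\/ $\F$ has a projective cover, then\/ $\F$ is projective.
\end{cor}

\begin{proof}
 We recall why $\F$ is flat \cite[Lemma~5.6]{PR}.
 Free contramodules are flat by~\eqref{free}, and hence so are their
direct summands~$\fP_i$.
 For discrete modules $\M\subset\N$, the map
$\M\ocn_\R\F\rarrow\N\ocn_\R\F$ is the direct limit of the injective
maps of abelian groups $\M\ocn_\R\fP_i\rarrow\N\ocn_\R\fP_i$, so it is
injective.
 Now apply Theorem~\ref{flat-thm}.
\end{proof}

 Given a projective resolution $\fP_\bullet$ of a contramodule $\F$, put
$\Ctrtor_n^\R(\N,\F)=H_n(\N\ocn_\R\fP_\bullet)$.
 One calls $\F$ \emph{$1$-strictly flat} if $\Ctrtor_1^\R(\N,\F)=0$ for
all discrete~$\N$, and \emph{$\infty$-strictly flat} if the same holds
in all positive degrees.
 The next corollary contains \cite[Theorem~3.1]{BPS} and removes its
bound on the projective dimension.

\begin{cor} \label{strict-cor}
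 A\/ $1$-strictly flat left\/ $\R$-contramodule\/ $\F$ with a projective
cover is projective.
\end{cor}

\begin{proof}
 As projective contramodules are flat, an inclusion $\M\subset\N$ of
discrete modules gives a short exact sequence of complexes
$$
 0\rarrow\M\ocn_\R\fP_\bullet\rarrow\N\ocn_\R\fP_\bullet
 \rarrow(\N/\M)\ocn_\R\fP_\bullet\rarrow0.
$$
 So the kernel of $\M\ocn_\R\F\rarrow\N\ocn_\R\F$ is a quotient of
$\Ctrtor_1^\R(\N/\M,\F)=0$.
 Thus $\F$ is flat, and Theorem~\ref{flat-thm} applies.
\end{proof}

 In the notation of the proof of Theorem~\ref{flat-thm}, $1$-strict
flatness amounts to injectivity of the maps
$\N\ocn_\R\fL\rarrow\N\ocn_\R\Q$ for all discrete~$\N$.
 That proof avoids this condition because it needs~\eqref{fixed} only
in $\N\ocn_\R\Q$, and never in $\N\ocn_\R\fL$.

\section{Covers of Direct Limits in Abelian Categories}
\label{categorical-secn}

 Let $\sC$ be a class of objects in a category.
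 A morphism $q\colon Q\rarrow D$ with $Q\in\sC$ is
a \emph{$\sC$-precover} if all morphisms from objects of $\sC$ to $D$
factor through~$q$.
 It is a \emph{$\sC$-cover} if, in addition, every endomorphism $u$
of $Q$ with $qu=q$ is invertible.

 The argument below is a condensed form of the one in~\cite{BPS}.
 In particular, the endomorphisms $e_z$ come from the splittings in
\cite[Proposition~4.1]{BPS}.
 We apply the cover property to them directly, which makes the theory of
locally split morphisms unnecessary.

\begin{thm}[{\cite[Theorem~6.5]{BPS}}] \label{categorical-thm}
 Let\/ $\sB$ be a cocomplete abelian category, $\sC$~a class of its
objects, and $(c_{y,x}\colon C_x\to C_y)_{x\le y}$ a direct system in\/
$\sB$ with direct limit~$D$.
 Suppose that the natural morphism $p\colon C=\coprod_xC_x\rarrow D$ is
a\/ $\sC$-precover and that $q\colon Q\rarrow D$ is a\/ $\sC$-cover.
 Then $T(\ker q)=0$ for every colimit-preserving functor $T$ from\/
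$\sB$ to a cocomplete abelian category\/ $\sA$ with exact direct limits.
\end{thm}

\begin{proof}
 Put $K=\ker p$ and $L=\ker q$.
 Choose $s\colon Q\rarrow C$ and $g\colon C\rarrow Q$ with $ps=q$ and
$qg=p$.
 Let $\iota_x\colon C_x\rarrow C$ be the coproduct inclusions.
 By the construction of colimits, $K$ is the sum of the images of
the morphisms $\iota_x-\iota_yc_{y,x}$ over all $x\le y$.
 For an index~$z$, let $K_z\subset K$ be the sum of those images for
which $x\le y\le z$.
 The subobjects $K_z$ increase with~$z$ and their sum is $K$, so
$\varinjlim_zK/K_z=0$.

 Define $e_z\colon C\rarrow C$ by $e_z\iota_x=\iota_zc_{z,x}$ for
$x\le z$, and $e_z\iota_x=\iota_x$ for all other~$x$.
 Then $pe_z=p$, and $e_z$ vanishes on~$K_z$.
 Hence $s$ and $ge_z$ induce morphisms
$$
 L\rarrow K/K_z\rarrow L.
$$
 Since $q(ge_zs)=q$, the morphism $ge_zs$ is an automorphism of $Q$
over $D$, so it restricts to an automorphism of~$L$.
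 Thus $L\rarrow K/K_z$ is a split monomorphism, and so is
$T(L)\rarrow T(K/K_z)$.
 These monomorphisms are all induced by~$s$, so they form a direct
system.
 As direct limits are exact in $\sA$, we obtain a monomorphism
$T(L)\rarrow\varinjlim_zT(K/K_z)=T(0)=0$.
\end{proof}

 When $\sB$ itself has exact direct limits, one can take $T$ to be
the identity functor.
 Then the epimorphism $q$ is an isomorphism and $sq^{-1}$ splits~$p$,
which recovers \cite[Theorem~5.4]{BPS}.

\end{document}
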